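\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ten}{\mathbf{10}}
\newcommand{\ots}{\mathbf{126}}

\begin{document}

\begin{center}
{\large\bf An Exact Bottom-Up Construction of SO(10) Fermion Mass\\
Matrices with the Fewest Higgs Multiplets}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that arbitrary quark and lepton masses and mixings can be obtained exactly in an SO(10) model with one $\ten$ and two $\ots$ Higgs multiplets and a triplet seesaw. The fit of all 22 observables reduces to two real equations, which we prove always have a solution. No model built from a single $\ots$ and any number of $\ten$'s has this property. For the measured data, with either neutrino mass ordering, the solution needs no Yukawa coupling much larger than that of the top quark.
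\end{abstract}

\section{Description of the Construction}

Albright and Nandi \cite{AN} proposed to build SO(10) mass matrices upward from the data, using Higgs multiplets in the $\ten$ and $\ots$. They scanned two parameters that label the quark and lepton bases, simplified the resulting matrices, and recovered two chosen data sets approximately. Their Dirac matrices use two $\ten$'s and two $\ots$'s. Their Majorana matrices need a third $\ots$, since neither of the first two contributes to the 33 element.

Later work has relied on numerical fits. The model with one $\ten$ and one $\ots$ \cite{BM} has been studied in detail \cite{MKF,BSV,JP,OP}; it fits poorly with a pure triplet seesaw or with inverted ordering \cite{OP}. Models with a third Yukawa matrix have been fitted in several versions \cite{BFM,DMM,BBS,CJZ}. Four Yukawa matrices accommodate arbitrary data for an elementary reason, recalled in Section 2.2. To our knowledge it was not known whether any model with three can do so. We prove that one can, and that among models built from $\ten$'s and $\ots$'s its Higgs content is the unique minimal one.

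With complex symmetric Yukawa matrices $h_i$ for the $n_{10}$ $\ten$'s and $f_j$ for the $n_{126}$ $\ots$'s, the mass matrices are
\begin{align*}
M^U&=\textstyle\sum_i h_iv_{ui}+\sum_j f_jw_{uj},&
M^N&=\textstyle\sum_i h_iv_{ui}-3\sum_j f_jw_{uj},\\
M^D&=\textstyle\sum_i h_iv_{di}+\sum_j f_jw_{dj},&
M^E&=\textstyle\sum_i h_iv_{di}-3\sum_j f_jw_{dj},\tag{1a}\\
M^L&=\textstyle\sum_j f_jw_{Lj},&
M^R&=\textstyle\sum_j f_jw_{Rj},
\end{align*}
and the light neutrino mass matrix is
\[
M^\nu=M^L-M^N(M^R)^{-1}M^N. \tag{1b}
\]
The first term is the triplet (type II) seesaw and the second is the type I seesaw. As in \cite{AN}, the vacuum expectation values (VEVs) are free parameters; we take them complex.

A \emph{data set} consists of twelve masses, the CKM matrix $V$, and the lepton mixing matrix $V^\ell$ with its Majorana phases, all at the GUT scale. These are 22 real numbers. We assume only that the masses within each charged sector are distinct and nonzero, and that the largest neutrino mass $m_{\max}$ is nonzero. Let $D^U,D^D,D^E,D^\nu$ be the diagonal matrices of masses. A model \emph{reproduces} the data if
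\[
\begin{aligned}
M^U&=X_qV^\dagger P_uD^UV^*X_q^T,& M^D&=X_qP_dD^DX_q^T,\\
M^\nu&=X_\ell V^\ell D^\nu V^{\ell T}X_\ell^T,& M^E&=X_\ell P_eD^EX_\ell^T,
\end{aligned}\tag{2}
\]
for some unitary $X_q,X_\ell$ and diagonal phase matrices $P_u,P_d,P_e$. None of these five matrices is observable at low energy.

\begin{theorem}
(a) Every data set is reproduced exactly by a model with one $\ten$, two $\ots$'s and $M^\nu=M^L$.

(b) Every data set outside a set of measure zero is reproduced exactly by the same Higgs content with both terms of (1b) and $M^R=M^L/\epsilon$, for all sufficiently small $\epsilon\ne0$.
\end{theorem}

\begin{theorem}
If $n_{10}=0$ or $n_{126}\le1$, there is a nonempty open set of data that cannot be reproduced, whether one or both terms of (1b) are kept.
\end{theorem}

Without mixing, Theorem 1(a) reflects the linear dependence of four diagonal $3\times3$ matrices. With mixing, the four matrices lie in a space of six complex dimensions, and the dependence has to be arranged. This takes five steps. Throughout, $\|\cdot\|$ is the operator norm and $\sigma_1\le\sigma_2\le\sigma_3$ are singular values.

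\begin{itemize}
\item[1)] From the data form four matrices of unit norm, leaving the phases of the top and tau masses free:
\end{itemize}
\[
\begin{aligned}
\hat U(\varphi)&=V^\dagger\diag(\pm m_u,m_c,m_te^{i\varphi})V^*/m_t,& \hat D&=D^D/m_b,\\
\hat E(\chi)&=\diag(\pm m_e,m_\mu,m_\tau e^{i\chi})/m_\tau,& \hat\nu&=V^\ell D^\nu V^{\ell T}/m_{\max}.
\end{aligned}\tag{3}
\]

\begin{itemize}
\item[2)] Define a quark family and a lepton family, each continuous on the closed unit disc:
\end{itemize}
\[
Q(z)=|z|\,\hat U(\arg z)+(1-|z|)\hat D,\qquad
\Lambda(z')=|z'|\,\hat E(\arg z')+(1-|z'|)\hat\nu. \tag{4}
\]
A zero of $Q$ requires $\hat U(\varphi)=-\hat D$ for some $\varphi$, which cannot happen for both signs of $m_u$. We choose the sign so that $Q$ never vanishes, and choose the sign of $m_e$ likewise for $\Lambda$.

\begin{itemize}
\item[3)] Find $z\neq0$ and $|z'|<1$ at which $Q$ and $\Lambda$ have proportional singular values.
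\end{itemize}
This means solving the two real equations
\[
I_a\big(Q(z)\big)=I_a\big(\Lambda(z')\big),\quad a=1,2;\qquad
I_1(M)=\frac{\tr(MM^\dagger)^2}{(\tr MM^\dagger)^2},\quad
I_2(M)=\frac{|\det M|^2}{(\tr MM^\dagger)^3}. \tag{5}
\]
Such invariants were used in \cite{MKF} to test the charged-fermion sum rule of the model with one $\ots$. We prove in Section 1.1 that (5) always has a solution.

\begin{itemize}
\item[4)] Rotate the lepton basis so that the two matrices become proportional.
\end{itemize}
Put $k=\|Q\|/\|\Lambda\|$. By Takagi's factorization \cite{HJ}, $Q=T_q\Sigma_0T_q^T$ and $k\Lambda=T_\ell\Sigma_0T_\ell^T$, with $T_q,T_\ell$ unitary and the same diagonal $\Sigma_0\ge0$. Thus $Q=W(k\Lambda)W^T$ for $W=T_qT_\ell^\dagger$. The matrices
\[
M^U=m_t\hat U,\quad M^D=m_b\hat D,\quad M^E=m_\tau W\hat EW^T,\quad M^\nu=m_{\max}W\hat\nu W^T \tag{6a}
\]
have the form (2). Write $Q=q_U\hat U+q_D\hat D$ and $k\Lambda=\ell_E\hat E+\ell_\nu\hat\nu$. The conditions on $z,z'$ give $q_U,\ell_\nu>0$, so
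\[
M^\nu=\alpha M^U+\beta M^D+\gamma M^E,\qquad
(\alpha,\beta,\gamma)=\frac{m_{\max}}{\ell_\nu}\Big(\frac{q_U}{m_t},\frac{q_D}{m_b},-\frac{\ell_E}{m_\tau}\Big),\quad\alpha\ne0. \tag{6b}
\]

\begin{itemize}
\item[5)] Read off the three Yukawa matrices, absorbing one VEV in each:
\end{itemize}
\[
h=\tfrac14(3M^D+M^E),\quad f_1=\tfrac14(M^D-M^E),\quad f_2=M^U-rh,\qquad r=-\frac{\beta+\gamma}{\alpha}. \tag{7a}
\]
Then
\[
\begin{aligned}
M^U&=rh+f_2,& M^D&=h+f_1,& M^L&=(\beta-3\gamma)f_1+\alpha f_2,\\
M^N&=rh-3f_2,& M^E&=h-3f_1
\end{aligned}\tag{7b}
\]
have the form (1a). Substituting (7b) in (6b), the coefficient of $h$ is $\alpha r+\beta+\gamma=0$, and what remains is $M^\nu=M^L$. Theorem 1(a) therefore follows once step 3 is shown to be possible.

\subsection{Existence of a Solution}

For $M\ne0$ let $s(M)=(\sigma_1,\sigma_2,\sigma_3)/(\sigma_1+\sigma_2+\sigma_3)$. This point lies in a closed triangle whose three sides are
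\[
\sigma_1=0,\qquad \sigma_1=\sigma_2,\qquad\sigma_2=\sigma_3. \tag{8}
\]
Equation (5) says that $s(Q)=s(\Lambda)$. We show that the image of each family reaches all three sides, and that two such images must meet.

The first lemma rests on the sign change of Takagi vectors around a degeneracy, established for generic isolated degeneracies by Dieci, Papini and Pugliese \cite{DPP}. We give a direct proof that needs no genericity.

\begin{lemma}
Let $M$ be a continuous family of complex symmetric $3\times3$ matrices on a closed disc. Suppose its boundary loop can be deformed, through symmetric matrices with distinct nonzero singular values, into
\[
T\diag\big(a,b,c(\varphi)\big)T^T,\qquad 0<|a|<|b|<|c(\varphi)|,
\]
where $T$ is a fixed unitary matrix and $c(\varphi)$ winds once around $0$. Then each equality in (8) holds somewhere in the interior of the disc.
\end{lemma}

\begin{proof}
Attach the deformation to the disc as an outer annulus, on which none of the equalities holds. After a fixed congruence we may then assume that the boundary values are $\diag(a,b,c(\varphi))$.

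Put $\sigma_0=0$, and suppose that for some $j\in\{1,2,3\}$ we have $\sigma_j>\sigma_{j-1}$ on the whole disc. The eigenvectors of $M^\dagger M$ belonging to $\sigma_j^2,\dots,\sigma_3^2$ then span a continuously varying subspace. Since a disc is contractible, this subspace has a continuous orthonormal frame, which we write as a $3\times(4-j)$ matrix $B$. The matrix $M$ maps the subspace bijectively onto the corresponding subspace for $MM^\dagger=(M^\dagger M)^*$. Hence $MB=B^*X$ with $X$ invertible, and
\[
g=\det(B^TMB)=\det X
\]
has no zero on the disc. Its winding number along the boundary is therefore $0$.

On the boundary, however, $B=B_0\Gamma(\varphi)$, where $B_0$ consists of the last $4-j$ coordinate vectors and $\Gamma$ is a loop of unitary matrices. So $g$ is a nonzero constant times $(\det\Gamma)^2c(\varphi)$. Its winding number is odd, a contradiction.
\end{proof}

The second lemma is the continuous form of the familiar fact that the board game Y cannot have two winners.

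\begin{lemma}
Two path-connected subsets of a closed triangle, each meeting all three sides, have a common point.
\end{lemma}

\begin{proof}
Suppose that $K$ and $K'$ are such sets and are disjoint. Choose a point $p_i\in K$ on side $i$, for $i=1,2,3$. At least two of these points are distinct, and removing them divides the boundary into open arcs. If $K'$ had points in two different arcs, they would be separated on the boundary by two of the $p_i$. By the Jordan curve theorem, a path in $K'$ joining the former pair would meet a path in $K$ joining the latter. So a single arc $J$ contains all boundary points of $K'$, and $J$ meets all three sides. An arc containing at most one corner misses a side. Hence $J$ contains two corners, and with them a whole side. It then contains some $p_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1(a)]
The boundary values of $Q$ and $\Lambda$ are $\hat U(\varphi)$ and $\hat E(\chi)$, so Lemma 1 applies to both families. The points it provides for $Q$ differ from $z=0$, because $Q(0)=\hat D$ has distinct nonzero singular values. Thus
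\[
K_q=\{s(Q(z)):0<|z|\le1\},\qquad K_\ell=\{s(\Lambda(z')):|z'|<1\}
\]
both meet all three sides. Both are path-connected, so by Lemma 2 they intersect. A common point is a solution of the kind required in step 3.
\end{proof}

\begin{proof}[Proof of Theorem 1(b)]
Let $\mathcal D$ be the 22-dimensional manifold of data with distinct nonzero masses and no vanishing mixing element. Its complement has measure zero. For $p=(M^U,M^D,M^E,\alpha,\beta,\gamma)$ with $\alpha\ne0$, define $M^L$ and $M^N$ by (7). The choice $M^R=M^L/\epsilon$ is allowed by (1a) and gives
\[
M^\nu=M^L-\epsilon\,M^N(M^L)^{-1}M^N .
\]
Let $\Phi(p,\epsilon)$ be the resulting data set, with $p$ restricted to the open set on which $\Phi(p,0)\in\mathcal D$. Simple nonzero singular values and their Takagi vectors depend smoothly on the matrix, so $\Phi$ is smooth near $\epsilon=0$.

By part (a), $\Phi(\cdot,0)$ maps onto $\mathcal D$. By Sard's theorem, almost every $d\in\mathcal D$ is a regular value of this map. For such $d$ the differential is surjective at every solution of $\Phi(p,0)=d$. The implicit function theorem continues each of these solutions to a solution of $\Phi(p,\epsilon)=d$ for all small $\epsilon$.
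\end{proof}

\subsection{Minimality of the Higgs Content}

\begin{proof}[Proof of Theorem 2]
Fix a unitary $V^0$ with $V^0_{td}\ne0$, $V^0_{ub}\ne0$ and $|V^0_{ud}|\ne|V^0_{tb}|$; the measured CKM matrix will do. Let $\mathcal O_n$ be the nonempty open set of data in which
\[
\frac{m_u}{m_c},\quad\frac{m_c}{m_t},\quad\frac{m_d}{m_s},\quad\frac{m_s}{m_b},\quad\frac{m_\tau}{m_d},\quad
1-\frac{m_{\min}}{m_{\max}},\quad\max_{ij}\big||V_{ij}|-|V^0_{ij}|\big|
\]
are all less than $1/n$, where $m_{\min}$ is the smallest neutrino mass. If $n_{126}=0$ then $M^E=M^D$, and if $n_{10}=0$ then $M^E=-3M^D$. Both contradict $m_\tau<m_d$.

Now let $n_{126}=1$, and suppose that every $\mathcal O_n$ contains a data set that is reproduced. Since $m_\tau<m_d$, the matrix $F=M^D-M^E$ is invertible. It is a multiple of the only $\ots$ Yukawa matrix, so $M^L$, $M^R$ and $M^N-M^U$ are all multiples of $F$. By (1b), $M^\nu$ is a linear combination of $F$, $M^U$ and $M^UF^{-1}M^U$. With $A=M^UF^{-1}$, the matrix $AM^\nu$ is then symmetric, and so
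\[
AM^\nu=M^\nu A^T,\qquad A^{-1}M^\nu=M^\nu(A^{-1})^T. \tag{9}
\]
Write $M^U=\sum_iD^U_{ii}a_ia_i^T$ and $M^D=\sum_jD^D_{jj}b_jb_j^T$ with orthonormal frames $a_i$ and $b_j$, so that $|a_i^\dagger b_j|=|V_{ij}|$. Along a subsequence the frames converge and $M^\nu/m_{\max}$ tends to a unitary matrix $\Omega$. Since $\|(M^D)^{-1}M^E\|\le m_\tau/m_d\to0$, we have
\[
\frac{m_d}{m_t}A\to(a_3^Tb_1^*)\,a_3b_1^\dagger,\qquad
\frac{m_u}{m_b}A^{-1}\to(b_3^Ta_1^*)\,b_3a_1^\dagger .
\]
The two coefficients have moduli $|V^0_{td}|$ and $|V^0_{ub}|$, which are nonzero. In the limit (9) becomes
\[
a_3b_1^\dagger\Omega=\Omega b_1^*a_3^T,\qquad b_3a_1^\dagger\Omega=\Omega a_1^*b_3^T .
\]
Comparing ranges gives $\Omega b_1^*=a_3$ and $\Omega a_1^*=b_3$, up to phases. As $\Omega$ is unitary, $|a_3^\dagger b_3|=|a_1^\dagger b_1|$. This says $|V^0_{tb}|=|V^0_{ud}|$, a contradiction. Hence some $\mathcal O_n$ contains no data set that can be reproduced.
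\end{proof}

The last step is a limiting form of the modulus criterion for unitary equivalence to a complex symmetric matrix \cite{GPW}. The sets $\mathcal O_n$ do not contain the measured masses. Theorem 2 shows that a single $\ots$ constrains the data; it does not exclude such models experimentally.

\section{Application to Two Seesaw Scenarios}

\subsection{Scenario (A): Triplet Dominance with the Measured Data}

Theorem 1 does not bound $r$, so the top mass might arise from a cancellation between two very large terms. We now show that this can be avoided for realistic data.

Let $u,c,t$ be the columns of $V^\dagger$. Rephase the quark fields so that $c$ is real and $t_3>0$. A subscript $l$ denotes the two light generations. Put
\[
\begin{gathered}
\hat D=\diag(\delta_1,\delta_2,1),\qquad \rho_1=m_u/m_t,\qquad\rho_2=m_c/m_t,\\
x=\hat D^{-1/2}t,\qquad\tilde c=\sqrt{\rho_2}\,\hat D^{-1/2}c,\qquad\tilde u=\sqrt{\rho_1}\,\hat D^{-1/2}u .
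\end{gathered}
\]
We assume the following inequalities. The numbers beneath them follow from the inputs listed in \cite{CJZ}: charged-fermion parameters run to $2\times10^{16}$ GeV without supersymmetry, and the measured lepton mixing angles.
\[
\begin{array}{ccccc}
\delta_2\le0.025&\delta_2/\delta_1\ge18&\rho_2\le0.004&1-t_3^2\le0.003&|x_l|^2\le0.22\\
(0.022)&(18.9)&(0.0032)&(0.0024)&(0.20)\\[1.5ex]
|\tilde c|^2\le0.4&|\tilde u|^2\le0.01&0.5\le\frac{m_b}{m_\tau}\le1.1&\frac{m_\mu}{m_\tau}\le0.06&0.6\le|V^\ell_{\tau3}|\le0.8\\
(0.28)&(0.005)&(0.59)&(0.059)&(0.72)
\end{array}\tag{10}
\]
For other running or threshold corrections, only these ten numbers need to be rechecked. Nothing is assumed about the neutrino masses, their ordering, or the leptonic CP phases.

\begin{theorem}
If (10) holds, the model of Theorem 1(a) can be chosen so that the $\ten$ and $\ots$ contributions to $M^U$ satisfy
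\[
\|rh\|\le\tfrac53m_t,\qquad\|f_2\|\le\tfrac83m_t. \tag{11}
\]
\end{theorem}

\begin{proof}
Replace the quark family in step 2 by
\[
Q=\hat D-\zeta\,tt^T+|\zeta|\,(\rho_2cc^T+\rho_1uu^T),\qquad \xi=1/\zeta,\quad|\xi-1|\le\tfrac13. \tag{12}
\]
This has the form $q_U\hat U+q_D\hat D$, with $q_D=1$ and $q_U=|\zeta|\in[\frac34,\frac32]$. We first check that Lemma 1 applies on the $\xi$ disc. Put
\[
G=\hat D^{-1/2}Q\hat D^{-1/2}=1-\zeta xx^T+|\zeta|Y,\qquad Y=\tilde c\tilde c^T+\tilde u\tilde u^T .
\]
Since $\re G_{11}\ge1-\frac32(0.22+0.01)>0$, the matrix $Q$ never vanishes.

From $|\tilde c_3|^2+|\tilde u_3|^2\le\rho_2(1-t_3^2)$ we get $|Y_{33}|\le1.2\times10^{-5}$ and $|Y_{l3}|\le0.0023$. On the circle $|\xi-1|=\frac13$ we may therefore write
\[
G_{33}=\zeta p,\quad p=\xi-t_3^2+\eta,\qquad G_{l3}=\zeta(y-t_3x_l),
\]
with $|\eta|\le1.2\times10^{-5}$, $|p|\ge0.33$ and $|y|\le0.0023$. The Schur complement $S=G_{ll}-G_{l3}G_{l3}^T/G_{33}$ equals $S_0+Z$, where
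\[
S_0=1+|\zeta|\tilde c_l\tilde c_l^T,\qquad
Z=|\zeta|\tilde u_l\tilde u_l^T-\frac{1+\zeta\eta}{p}x_lx_l^T+\frac{\zeta}{p}\big[t_3(x_ly^T+yx_l^T)-yy^T\big].
\]
Because $c$ is real, $1\le S_0\le1.6$. Also $\|Z\|\le0.015+0.667+0.010<0.7$.

Let $\re$ of a matrix denote its Hermitian part. Then $\re S\ge0.3$ and $\|S\|\le2.3$. For $Z'=S_0^{-1/2}ZS_0^{-1/2}$ we have $\|Z'\|<0.7$, and
\[
2\re(1+Z')^{-1}=1+(1+Z'^\dagger)^{-1}(1-Z'^\dagger Z')(1+Z')^{-1}\ \ge\ 1+\frac{1-0.7^2}{1.7^2}=\frac{2}{1.7}.
\]
Hence $\re S^{-1}\ge1/(1.6\times1.7)=1/2.72$.

Block elimination gives $Q=T\diag(\Sigma,G_{33})T^T$, where $\Sigma=\hat D_{ll}^{1/2}S\hat D_{ll}^{1/2}$ and $T$ is unit upper triangular with off-diagonal block $Q_{l3}/Q_{33}$. That block has norm at most $(|t_l|+\sqrt{\delta_2}\,|y|)/|p|<0.17$, so $\|T^{\pm1}\|\le1.17$. Using the entries $(\Sigma^{-1})_{11}$ and $\Sigma_{22}$, we find
\[
0<\sigma_{\min}(\Sigma)\le2.72\,\delta_1,\qquad0.3\,\delta_2\le\sigma_{\max}(\Sigma)\le2.3\,\delta_2,\qquad|G_{33}|\ge0.247 .
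\]
By (10), consecutive singular values of $\diag(\Sigma,G_{33})$ have ratios at least $1.98$ and $4.2$. The congruence by $T$ changes such a ratio by at most the factor $1.17^4<1.88$. So $Q$ has distinct nonzero singular values on the circle.

All these estimates persist when $t_l$, $c$ and $u$ are scaled continuously to zero at fixed $t_3$. The boundary loop is thereby deformed into $\diag(\delta_1,\delta_2,\zeta(\xi-t_3^2))$, whose last entry winds once around $0$. By Lemmas 1 and 2, $s(Q)\in K_\ell$ at some point of the $\xi$ disc, and steps 4 and 5 produce a model.

It remains to bound $r$. With $e_3$ the third coordinate vector, (12) gives
\[
\|Q\|/|\zeta|\le|\xi-1|+2|t-e_3|+|\xi|\delta_2+\rho_2<\tfrac12 .
\]
The matrix $k\Lambda=\ell_E\hat E+\ell_\nu\hat\nu$ has norm $\|Q\|$, so $\|Q\|\ge\ell_E-\ell_\nu$. By (10) and unitarity, $|V^\ell_{\tau i}|\le0.8$ for every $i$, in particular for the heaviest neutrino. The first two columns of $\hat\nu$ thus form a matrix of norm at least $0.6$, while those of $\hat E$ form one of norm at most $0.06$. Hence also $\|Q\|\ge0.6\,\ell_\nu-0.06\,\ell_E$. The two inequalities together give $1.6\|Q\|\ge0.54\,\ell_E$, so $\ell_E\le3\|Q\|\le\frac32|\zeta|$. By (6b) and (7a),
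\[
|r|=\frac{m_t}{|\zeta|}\left|\frac1{m_b}-\frac{\ell_E}{m_\tau}\right|\le m_t\max\Big(\frac{4}{3m_b},\frac{3}{2m_\tau}\Big).
\]
Multiplying by $\|h\|\le(3m_b+m_\tau)/4$ and using $0.5\le m_b/m_\tau\le1.1$ gives $\|rh\|\le\frac53m_t$. The bound on $f_2=M^U-rh$ follows.
\end{proof}

By (7a), the down-type contributions $h$ and $f_1$ have norms at most $\max(m_b,m_\tau)$. Every contribution to a quark mass matrix is thus at most a few times the heaviest mass in its sector. Yukawa couplings of the order of the top coupling suffice.

\subsection{Scenario (B): No Triplet VEV}

If $M^L=0$, as in \cite{AN}, and no neutrino is massless, four Yukawa matrices are enough. The argument is elementary, and we include it for comparison. Take any matrices of the form (2) and set
\[
h_1=M^U,\quad h_2=\tfrac14(3M^D+M^E),\quad f_1=\tfrac14(M^D-M^E),\quad f_2=-M^U(M^\nu)^{-1}M^U. \tag{13}
\]
Let $h_1$ receive only an up-type VEV, $h_2$ and $f_1$ only down-type VEVs, and $f_2$ only the VEV $w_R$. Then $M^N=M^U$ and $M^R=f_2$, and (1b) holds exactly. Since $X_q$ and $X_\ell$ remain free, $M^U$, $M^N$ and $M^E$ can all be made diagonal. This gives nine texture zeros in the Dirac matrices, against eight and seven in the two models of \cite{AN}, although with more parameters.

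One $\ten$ and three $\ots$'s also suffice: use (7a) with $r=0$, and let the third $\ots$ supply $M^R=-9M^U(M^\nu)^{-1}M^U$. By Theorem 2, the only Higgs content left undecided in this scenario is one $\ten$ with two $\ots$'s. We have not settled that case.

\section{Summary}

We have given an exact form of the bottom-up construction of SO(10) mass matrices. When a triplet VEV is allowed, a Higgs sector of $\ten$'s and $\ots$'s reproduces almost all data if and only if $n_{10}\ge1$ and $n_{126}\ge2$. In the triplet limit, one $\ten$ and two $\ots$'s reproduce every data set, and the Yukawa matrices follow in closed form from a solution of the two equations (5). The unobservable phases of the top and tau masses guarantee that a solution exists.

For the measured charged fermions this holds with moderate couplings, for both neutrino orderings and all values of the lightest mass and the CP phases. This Yukawa sector therefore makes no prediction for masses or mixings unless further structure, such as a family symmetry, is imposed. We have not constructed a Higgs potential for the required VEVs, estimated how small $\epsilon$ must be, or considered the $\mathbf{120}$.

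\end{document}
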